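# De la Vallée Poussin scaling functions are iterated interpolants: a short proof of the Bergmann–Prestin theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bergmann and Prestin construct multivariate periodic scaling functions from a partition of unity and an arbitrary chain of integer matrices. Their main theorem says that the translates of these functions are linearly independent, span nested spaces, and have Fourier coefficients sampled from smooth functions. We show that each scaling function is the interpolant of a de la Vallée Poussin kernel from the next finer space. This one identity gives nestedness and independence together, with no positivity assumption. We also give short proofs of their two companion theorems.

## 1. The theorem

We work on $\mathbb T^d=\mathbb R^d/\mathbb Z^d$, which is the torus of [1] rescaled by $2\pi$. Write $e_k(x)=e^{2\pi i k\cdot x}$, $\hat f(k)=\int_{\mathbb T^d}fe_{-k}$ and $T_yf=f(\cdot-y)$.

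A *window* is a function $g:\mathbb R^d\to\mathbb R$ such that
$$\sum_{z\in\mathbb Z^d}g(\xi+z)=1\qquad(\xi\in\mathbb R^d),\tag{1}$$
with absolute convergence. For a nonsingular integer matrix $J$, put
$$a_J(\xi)=\sum_{z\in\mathbb Z^d}g(\xi+J^Tz),\qquad (S_Jf)(\xi)=a_J(\xi)\,f(J^{-T}\xi).$$

Fix nonsingular integer matrices $M_0,J_1,\dots,J_n$, and let
$$M_l=J_l\cdots J_1M_0,\qquad m_l=|\det M_l|,\qquad P_l=M_l^{-1}\mathbb Z^d/\mathbb Z^d .$$
The grids $P_0\subset\dots\subset P_n$ are subgroups of $\mathbb T^d$, and $|P_l|=m_l$. Following [1, Definition 4.2], define
$$B_n=g,\qquad B_l=S_{J_{l+1}}B_{l+1},\qquad \hat\varphi_l(k)=m_l^{-1/2}B_l(M_l^{-T}k),$$
and $V_l=\operatorname{span}\{T_y\varphi_l:y\in P_l\}$.

**Theorem 1** (cf. [1, Theorem 4.3]). *For every window $g$:*

**(a)** *$\varphi_l\in V_{l+1}$, and hence $V_l\subset V_{l+1}$, for $0\le l<n$.*

**(b)** *For $0\le l\le n$, the translates $T_y\varphi_l$, $y\in P_l$, are linearly independent.*

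**(c)** *If $g\in C^r$ has compact support, then $B_l(M_l^{-T}\cdot)\in C^r$ for all $l$. Instead of compact support, it suffices that $\sum_z|\partial^\alpha g(\cdot+z)|$ converge locally uniformly for $|\alpha|\le r$.*

The *admissible* functions of [1] are the windows that are nonnegative, and positive on $Q=[-\frac12,\frac12)^d$. We need neither condition. Section 7 of [1] also counts compact support as part of admissibility, although Definition 4.1 there omits it. Some such condition is necessary in (c), by Example 2 below.

### Previous work

The only proof of this theorem that I know is Bergmann and Prestin's. All references to [1] are to the arXiv version.

That proof imports two Fourier criteria of Langemann and Prestin: one for membership in a space of translates, and one for linear independence [3, Theorem 3.3 and Corollary 3.5]. To verify the second, it argues by a geometric induction that $B_l>0$ on $Q$. This intermediate claim fails for some dilation matrices (Example 1).

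Interpolation is a familiar tool in this subject.

- It underlies the univariate trigonometric wavelets of Prestin–Quak [5] and Prestin–Selig [6].
- Bergmann and Merkert [4, §2.2] note that the space generated by a single multivariate kernel, here $V_n$, has a fundamental interpolant.
- Refinement equations whose coefficients are function values are standard in interpolatory subdivision [7].

### What is new

We identify the whole recursion of [1] as repeated interpolation, in identity (3) below. The coefficient computation that [1] uses for (a) alone then proves (b) as well. The positivity induction and both imported criteria are no longer needed. The conclusion is also stronger: the translates of $m_l^{-1/2}\varphi_l$ form a Lagrange basis at every level.

Section 2 is the entire proof of Theorem 1. Sections 3 and 4 treat the other two theorems of [1]. The wavelet decomposition becomes a cancellation of two terms. The support theorem, proved in [1] with two auxiliary lemmas and a case analysis using figures, becomes a short norm estimate.

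Section 5 is not used in any proof. It shows that the qualifications we attach to the printed statements are necessary, and that the constant $1/14$ in the support theorem is sharp.

## 2. Proof of Theorem 1

Call a function *cardinal on $P_l$* if it equals $1$ at $0$ and vanishes on the rest of $P_l$. The $P_l$-translates of such a function are linearly independent, since evaluating a linear combination at $y\in P_l$ returns its $y$-th coefficient.

We use the classical aliasing formula (see, for example, [2, Lemma 2]). If $\sum_k|\hat f(k)|<\infty$, then
$$\sum_{y\in P_l}f(y)\,e_{-k}(y)=m_l\sum_{z\in\mathbb Z^d}\hat f(k+M_l^Tz).\tag{2}$$
To prove it, insert the Fourier series of $f$. The character $e_h$ sums over the group $P_l$ to $m_l$ if $h\in M_l^T\mathbb Z^d$, and to $0$ otherwise.

Put $L_l=m_l^{-1/2}\varphi_l$, and define the de la Vallée Poussin kernel
$$K_l=\frac1{m_l}\sum_{k\in\mathbb Z^d}g(M_l^{-T}k)\,e_k .$$
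Its coefficients are absolutely summable on each of the $m_l$ classes modulo $M_l^T\mathbb Z^d$. By (2) and (1), $\sum_{y\in P_l}K_l(y)e_{-k}(y)=1$ for all $k$. By uniqueness of the discrete Fourier transform, $K_l$ is cardinal on $P_l$.

We claim that
$$\boxed{\;L_n=K_n,\qquad L_l=\sum_{y\in P_{l+1}}K_l(y)\,T_yL_{l+1}\quad(l<n).\;}\tag{3}$$
The first equality is the definition. For the second, write $J=J_{l+1}$ and $\xi=M_l^{-T}k$, and note that $M_{l+1}^T=M_l^TJ^T$. By (2) on $P_{l+1}$, the $k$-th Fourier coefficient of the right side is
$$m_{l+1}\sum_z\hat K_l(k+M_{l+1}^Tz)\;\hat L_{l+1}(k)=\frac1{m_l}\,a_J(\xi)\,B_{l+1}(J^{-T}\xi)=\hat L_l(k).$$
This proves (3), and (3) contains **(a)**.

If $L_{l+1}$ is cardinal on $P_{l+1}$, then (3) shows that $L_l=K_l$ on $P_{l+1}$. Since $P_l\subset P_{l+1}$, the function $L_l$ is then cardinal on $P_l$. Starting from $L_n=K_n$, every $L_l$ is therefore cardinal on $P_l$. This proves **(b)**.

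Under either hypothesis in **(c)**, the series $a_J$ can be differentiated termwise $r$ times, so $a_J\in C^r$. Hence each $S_J$ preserves $C^r$, and $B_l\in C^r$. ∎

## 3. The wavelet theorem

Suppose that $J=J_{l+1}$ has $|\det J|=2$. Choose $u\in\mathbb Z^d\setminus J^T\mathbb Z^d$ and $w\in J^{-1}\mathbb Z^d\setminus\mathbb Z^d$. Define
$$\tilde B_l(\xi)=e^{-2\pi i\xi\cdot w}\,a_J(\xi-u)\,B_{l+1}(J^{-T}\xi),\qquad \hat\psi_l(k)=m_l^{-1/2}\tilde B_l(M_l^{-T}k),$$
and $W_l=\operatorname{span}\{T_y\psi_l:y\in P_l\}$.

The shift $u$ is an integer vector, as in Lemma 2.2 and Section 3 of [1]. The formula preceding Definition 4.5 there has $J^{-T}u$ in its place, which must be a misprint (Example 3).

**Theorem 2** (cf. [1, Theorem 4.6]). *For every window, $\psi_l\in V_{l+1}$, the translates $T_y\psi_l$, $y\in P_l$, are linearly independent, and*
$$V_{l+1}=V_l\oplus W_l .$$
*The sum is orthogonal for the inner product $[f,h]=\sum_{t\in P_{l+1}}f(t)\overline{h(t)}$ on $V_{l+1}$. Under the hypotheses of Theorem 1(c), $\tilde B_l\in C^r$.*

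*Proof.* The form $[\cdot,\cdot]$ is an inner product on $V_{l+1}$ because $L_{l+1}$ is cardinal. Smoothness follows from that of $a_J$ and $B_{l+1}$.

Put $s=M_l^{-1}w$, so that $P_{l+1}$ is the disjoint union of $P_l$ and $s+P_l$. By (1), $a_J(\xi-u)=1-a_J(\xi)$. The definition of $\psi_l$ therefore reads
$$\psi_l=\sqrt{m_l}\;T_sR,\qquad R=2L_{l+1}-L_l,$$
which is the familiar univariate form (cf. [6]). Thus $\psi_l\in V_{l+1}$. Since $R$ is cardinal on $P_l$, the translates of $\psi_l$ are independent.

Let $x\in P_l$ and $y\in s+P_l$. On $P_l$, the function $T_xL_l$ vanishes except at $x$. On $s+P_l$, the function $T_yR$ vanishes except at $y$. So only two terms survive in their inner product:
$$[T_xL_l,T_yR]=\overline{R(x-y)}+L_l(y-x)=-\overline{L_l(x-y)}+L_l(y-x)=0 .$$
Here we used that $L_{l+1}(x-y)=0$ and that $L_l$ has real Fourier coefficients. Hence $V_l$ and $W_l$ are orthogonal. Their dimensions add up to $2m_l=\dim V_{l+1}$. ∎

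**Orthogonality in $L^2$.** Write $m=m_{l+1}$ and $M=M_{l+1}$. If the translates of $\varphi_{l+1}$ are orthonormal, then $\langle f,h\rangle_{L^2}=[f,h]/m$ on $V_{l+1}$, so the sum is $L^2$-orthogonal. In general it is not (Example 4). The standard remedy is to divide by the Gram symbol, as in [3, Theorem 4.3]. We include the argument.

Let $E(\eta)=\sum_zB_{l+1}(\eta+z)^2$. Formula (2) for the cardinal function $L_{l+1}$ gives
$$\sum_zB_{l+1}(\eta+z)=1\qquad(\eta\in M^{-T}\mathbb Z^d),\tag{4}$$
so $E>0$ at these points. For $f\in V_{l+1}$, put $f^\sharp(k)=\sum_{y\in P_{l+1}}f(y)e_{-k}(y)$. Then $\hat f=f^\sharp\hat L_{l+1}$, and $f^\sharp$ ranges over all $M^T\mathbb Z^d$-periodic sequences. Parseval's identity gives
$$[f,h]=\frac1m\sum_kf^\sharp(k)\overline{h^\sharp(k)},\qquad \langle f,h\rangle_{L^2}=\frac1{m^2}\sum_kE(M^{-T}k)f^\sharp(k)\overline{h^\sharp(k)},$$
where $k$ runs over $\mathbb Z^d/M^T\mathbb Z^d$.

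Let $\Gamma$ divide $\hat f(k)$ by $E(M^{-T}k)$. It is a bijection of $V_{l+1}$, commutes with grid translations, and satisfies $\langle\Gamma f,h\rangle_{L^2}=[f,h]/m$. So the $P_l$-translates of $\Gamma\psi_l$ are a basis of the $L^2$-orthogonal complement of $V_l$ in $V_{l+1}$.

For compactly supported $g\in C^r$, this normalization keeps the smoothness. Indeed, $B_{l+1}$ is compactly supported and does not depend on $M_0$. Taking $M_0=qI$ for all $q\ge1$ gives (4) at every rational $\eta$, and continuity gives it everywhere. So $E$ is a positive $C^r$ function.

## 4. The support theorem

Let
$$X=\begin{pmatrix}2&0\\0&1\end{pmatrix},\qquad Y=\begin{pmatrix}1&0\\0&2\end{pmatrix},\qquad D=\begin{pmatrix}1&-1\\1&1\end{pmatrix}.$$
Theorem 5.4 of [1] concerns chains of these matrices and product windows supported in $[-\frac12-p,\frac12+p]^2$, with $p\le\frac1{14}$. It says that deleting $J_n$ leaves $\varphi_{n-1}$ unchanged if $J_n\in\{X,Y\}$, and leaves $\varphi_{n-2}$ unchanged if $J_n=D$. These statements are obtained by sampling the following identities.

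**Theorem 3.**

**(a)** *If $g=g_1\otimes g_2$, where the univariate windows $g_i$ vanish outside $(-\frac23,\frac23)$, then $S_Xg=S_Yg=g$.*

**(b)** *If $g$ is any window vanishing outside $(-\frac47,\frac47)^2$, then $S_JS_Dg=S_Jg$ for $J\in\{X,Y,D\}$. For $J=D$, one may replace $\frac47$ by $\frac35$.*

Since $\frac12+\frac1{14}=\frac47$, this covers all of [1, Theorem 5.4] except one endpoint case of (b). That case is $p=\frac1{14}$, $J\in\{X,Y\}$, and a discontinuous $g$ that is nonzero somewhere on the boundary of the square. There the printed statement is false (Example 5). Part (b) needs no product structure.

*Proof.* By (1), for any dimension and any nonsingular integer matrix $A$,
$$S_Ag(\xi)-g(\xi)=\sum_{z\ne0}\Big(g(\xi+A^Tz)\,g(A^{-T}\xi)-g(\xi)\,g(A^{-T}\xi+z)\Big),$$
because the term $z=0$ cancels. So if $S_Ag(\xi)\ne g(\xi)$, there are points $s,t$ with
$$g(s)g(t)\neq0,\qquad s\in\xi+\mathbb Z^d,\qquad s-A^Tt\in A^T\mathbb Z^d\setminus\{0\}.\tag{5}$$

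(a) For the univariate window $g_i$ and $A=2$, condition (5) is impossible, since $|s-2t|<2$. Thus $S_2g_i=g_i$. By (1) for $g_2$, we get $S_Xg=(S_2g_1)\otimes g_2=g$. The case of $Y$ is symmetric.

(b) We have
$$(S_JS_Dg-S_Jg)(J^T\xi)=\big(S_Dg(\xi)-g(\xi)\big)\sum_{\eta\in\xi+\mathbb Z^2}g(J^T\eta).\tag{6}$$
Suppose the first factor is nonzero, and take $s,t$ from (5) with $A=D$. A nonzero vector of $D^T\mathbb Z^2$ has even coordinate sum, so its $\ell^1$-norm is at least $2$. Also $\|D^Tt\|_1=2\|t\|_\infty<\frac87$. Hence $\|s\|_1>\frac67$, which forces
$$\tfrac27<|s_i|<\tfrac47\qquad(i=1,2).$$
Every $\eta\in\xi+\mathbb Z^2=s+\mathbb Z^2$ therefore has $|\eta_1|,|\eta_2|>\frac27$. For each of the three matrices,
$$\|J^T\eta\|_\infty\ge2\min(|\eta_1|,|\eta_2|)>\tfrac47 .$$
So the second factor in (6) vanishes.

With $\frac35$ in place of $\frac47$, the same steps give $\|s\|_1>\frac45$ and $\frac15<|s_i|<\frac35$. Every $\eta\ne s$ in $s+\mathbb Z^2$ has $\|\eta\|_1>\frac25+\frac15$. Thus $\|D^T\eta\|_\infty=\|\eta\|_1>\frac35$ on all of $s+\mathbb Z^2$, and the second factor again vanishes. ∎

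If $g$ satisfies the hypotheses of both parts, with the bound $\frac47$, we may delete the last matrix repeatedly. This gives $B_l=S_{J_{l+1}}g$ for all $l<n$ and every chain in $\{X,Y,D\}$.

## 5. Examples

**Example 1 (the positivity claim in the earlier proof).** Take $n=1$, $J_1=\left(\begin{smallmatrix}1&3\\0&2\end{smallmatrix}\right)$, and any admissible $g$ supported in $[-\frac35,\frac35]^2$. At $\xi=(-\frac12,0)\in Q$ we have $J_1^{-T}\xi=(-\frac12,\frac34)$, so $B_0(\xi)=0$. For $M_0=2I$, this $\xi$ is a sampling point.

In Examples 2–4, $d=n=1$ and $J_1=2$.

**Example 2 (smoothness needs a condition at infinity).** Let $g_0\in C^\infty$ be admissible and supported in $[-\frac34,\frac34]$, so that $g_0=1$ on $[-\frac14,\frac14]$. Let $\beta\in C^\infty$ be supported in $[-\frac14,\frac14]$, with $0\le\beta\le\frac14$ and $\beta(0)>0$. Put $c_j(\xi)=\cos(4^j\pi\xi)$ and
$$g=g_0-2\beta+\sum_{j\ge1}2^{-j}\Big((1+c_j)\,\beta(\cdot-2j)+(1-c_j)\,\beta(\cdot-2j-1)\Big).$$
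The sum is locally finite, so $g\in C^\infty$. The function $g$ is nonnegative and positive on $Q$. It satisfies (1) because each $c_j$ is $1$-periodic.

For $|\xi|\le\frac14$,
$$a_2(\xi)=1-\beta(\xi)\sum_{j\ge1}2^{-j}\big(1-c_j(\xi)\big).$$
Hence $a_2(0)-a_2(4^{-j})\ge2^{1-j}\beta(4^{-j})$, and $a_2$ is not differentiable at $0$. Since $g(0)>0$, neither is $B_0=a_2\,g(\cdot/2)$.

**Example 3 (the shift must be an integer).** Let $g=\mathbf 1_Q$ and $M_0=2$. Then $V_0=\operatorname{span}\{e_{-1},e_0\}$. The shifts $\frac12$ and $-\frac12$ in place of $u$ give $W_0=\operatorname{span}\{e_0,e_1\}$ and $W_0=\operatorname{span}\{e_{-2},e_{-1}\}$, respectively. In neither case is $V_0+W_0$ direct.

**Example 4 (the sum need not be $L^2$-orthogonal).** Let $g(\xi)=\max(0,1-|\xi|)$, $M_0=3$, $u=1$ and $w=\frac12$. At $\xi=k/3$, the product $a_2(1-a_2)$ equals $\frac29$ if $3\nmid k$, and $0$ otherwise. Therefore
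$$\langle\psi_0,\varphi_0\rangle_{L^2}=\frac2{27}\sum_{|k|<6,\ 3\nmid k}e^{-\pi ik/3}\Big(1-\frac{|k|}6\Big)^2=\frac2{27}\cdot\frac{25-16-4+1}{36}=\frac1{81}.$$

**Example 5 (the constant $1/14$ is sharp).** Let $\gamma$ be an even univariate window that vanishes outside $(-\frac23,\frac23)$ and has $\theta=\gamma(\frac47)\ne0$. By (1), $\gamma(\frac17)=\gamma(\frac27)=1$ and $\gamma(\frac37)=1-\theta$.

Take $g=\gamma\otimes\gamma$ and $\xi=(\frac27,\frac47)$, so that $D^{-T}\xi=(-\frac17,\frac37)$. Then
$$g(\xi)=a_D(\xi)=a_X(X^T\xi)=\theta,\qquad S_Dg(\xi)=\theta(1-\theta).$$
By (6),
$$(S_XS_Dg-S_Xg)(\tfrac47,\tfrac47)=-\theta^3\ne0 .$$
So for $M_0=7I$, the chains $(X,D)$ and $(X)$ give different values of $\hat\varphi_0(4,4)$.

This applies to the classical trapezoidal window with support $[-\frac12-p,\frac12+p]$, for every $p\in(\frac1{14},\frac16]$. At $p=\frac1{14}$, it applies to the step window that equals $1$ for $|t|<\frac37$, equals $\frac12$ for $\frac37\le|t|\le\frac47$, and vanishes elsewhere.
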